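\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[$2$-Local derivations: an elementary proof]
{$2$-Local derivations on von Neumann algebras: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Ayupov and Kudaybergenov that all
$2$-local derivations of a von Neumann algebra are derivations. Additivity is
obtained by maximizing a sum of three squares over the state space, and the
Leibniz rule by bisecting an interval. Apart from basic properties of states
and the spectral theorem, the proof uses only the boundedness of derivations.
It also applies to arbitrary $C^\ast$-algebras.
\end{abstract}

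\maketitle

\section{Introduction}

Let $\mathcal{A}$ be a complex algebra. A \emph{derivation} of $\mathcal{A}$
is a linear map $D:\mathcal{A}\to\mathcal{A}$ obeying the Leibniz rule
$D(xy)=D(x)y+xD(y)$. A \emph{$2$-local derivation} is a map
$\Delta:\mathcal{A}\to\mathcal{A}$ which agrees at any two points
$x,y\in\mathcal{A}$ with some derivation, depending on $x$ and $y$. Neither
linearity nor continuity of $\Delta$ is assumed.

These maps were first studied by \v{S}emrl \cite{S}, who showed that on
$B(H)$, with $H$ separable and infinite-dimensional, they are derivations.
Matrix algebras were treated in \cite{KK}, arbitrary Hilbert spaces in
\cite{AK12}, and semi-finite von Neumann algebras in \cite{AA}. Ayupov and
Kudaybergenov \cite{AK} then settled the type $III$ case, and with it the case
of all von Neumann algebras. They obtain additivity on self-adjoint elements
from a boundedness theorem and a Gleason theorem for signed measures on
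projections, and pass to general elements by means of comparison theory. Their
second proof \cite{AK16} combines the type decomposition with matrix
computations.

Two recent preprints give proofs which do not depend on the type and cover all
$C^\ast$-algebras. Tian and Xu \cite{TX} use irreducible representations and
Kadison's transitivity theorem to transfer the problem to matrix algebras,
where they solve it by trace duality and Herstein's theorem on Jordan
derivations. Huang, Li and Li \cite{HLL} pass to a separable subalgebra and
apply Mazur's differentiability theorem to find a self-adjoint element with a
unique maximizing state. They then compress the operators implementing the
derivations to the GNS space of this state, where the element has a
one-dimensional eigenspace. This yields additivity, and Bre\v{s}ar's theorem
on Jordan derivations \cite{Bre} yields the Leibniz rule. Both papers contain
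further results which are not reproved here, for instance on weak-$2$-local
derivations \cite{TX} and on group algebras \cite{HLL}.

The proof in this note needs no type decomposition, Gleason theorem,
irreducible or GNS representations, transitivity theorem or differentiability
theorem, and no reduction to separable or matrix algebras. Nor does it use the
innerness of derivations or any result on Jordan derivations.

The closest earlier argument is that of \cite{HLL}. From it we take the plan
of comparing all derivations at one self-adjoint element $h$, and of testing
$\Delta(x+y)-\Delta(x)-\Delta(y)$ against a state which maximizes $h$. The
invariance of maximizing states under automorphisms fixing $h$ is also
exploited, for a different problem, in \cite[Section~4]{TX}. Our
simplification comes from the observation that the maximizing state need not
be unique: only its values at three elements matter. A suitable state and an
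explicit $h$ are then provided by a point of a compact subset of
$\mathbb{C}^3$ which is farthest from the origin. That such a point is exposed
is a classical fact of convex geometry.

\section{Main result}

Throughout, $M\neq\{0\}$ is a von Neumann algebra with unit $\mathbf{1}$, and
$S$ is the set of all its states, normal or not. The set $S$ is weak$^\ast$
compact and separates the points of $M$.

Every derivation of a $C^\ast$-algebra is bounded \cite{Sak}. Hence, if
$\delta$ is a \emph{$\ast$-derivation}, that is, a derivation with
$\delta(x^\ast)=\delta(x)^\ast$, then
$e^{t\delta}=\sum_{k\geq0}t^k\delta^k/k!$ converges in norm for each real $t$.
By the Leibniz formula for $\delta^k(xy)$ it is a $\ast$-automorphism.

\begin{thm}[Ayupov and Kudaybergenov]\label{main}
Every $2$-local derivation $\Delta$ of a von Neumann algebra $M$ is a
derivation.
\end{thm}

We prove three lemmas. The first two give additivity, and the third is used
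for the Leibniz rule.

\begin{lem}\label{far}
Let $z_1,\dots,z_n\in M$, and let $\varphi$ be a state at which the function
$\psi\mapsto\sum_j|\psi(z_j)|^2$ attains its maximum on $S$. Let $h$ be the
self-adjoint part of $\sum_j\overline{\varphi(z_j)}\,z_j$. Then every
derivation $\delta$ of $M$ with $\delta(h)=0$ satisfies
$$
\varphi(\delta(z_j))=0,\qquad j=1,\dots,n.
$$
\end{lem}

\begin{proof}
For $\psi\in S$ we have
$\psi(h)=\operatorname{Re}\sum_j\overline{\varphi(z_j)}\,\psi(z_j)$, and in
particular $\varphi(h)=\sum_j|\varphi(z_j)|^2$. By the choice of $\varphi$,
\begin{equation}\label{ineq}
\sum_j|\psi(z_j)-\varphi(z_j)|^2
=\sum_j|\psi(z_j)|^2-2\psi(h)+\varphi(h)
\leq 2\bigl(\varphi(h)-\psi(h)\bigr).
\end{equation}

Suppose first that $\delta$ is a $\ast$-derivation. For real $t$ the
$\ast$-automorphism $e^{t\delta}$ fixes $h$, so the right-hand side of
\eqref{ineq} vanishes for the state $\psi=\varphi\circ e^{t\delta}$. Thus
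$\varphi(e^{t\delta}(z_j))=\varphi(z_j)$, and differentiation at $t=0$ gives
$\varphi(\delta(z_j))=0$.

In general, put $\delta^\sharp(x)=\delta(x^\ast)^\ast$. This is a derivation,
and $\delta^\sharp(h)=0$ because $h=h^\ast$. So $\delta$ is a linear
combination of the $\ast$-derivations $\delta+\delta^\sharp$ and
$i(\delta-\delta^\sharp)$, both of which vanish at $h$.
\end{proof}

\begin{lem}\label{lin}
Every $2$-local derivation $\Delta$ of $M$ is linear.
\end{lem}

\begin{proof}
A derivation agreeing with $\Delta$ at $x$ and $\lambda x$ shows that
$\Delta(\lambda x)=\lambda\Delta(x)$ for $\lambda\in\mathbb{C}$. Now fix
$x,y\in M$ and $\varepsilon>0$, and put
$$
d=\Delta(x+y)-\Delta(x)-\Delta(y).
$$
By compactness, the weak$^\ast$ continuous function
$$
Q(\psi)=|\psi(d)|^2+|\psi(\varepsilon x)|^2+|\psi(\varepsilon y)|^2
$$
attains its maximum on $S$ at some state $\varphi$. Let $h$ be the element
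given by Lemma~\ref{far} for $\varphi$ and the triple
$d,\varepsilon x,\varepsilon y$. Choose derivations $D_1,D_2,D_3$ which agree
with $\Delta$ on the pairs $\{h,x\}$, $\{h,y\}$, $\{h,x+y\}$, respectively.
Then
$$
d=(D_3-D_1)(x)+(D_3-D_2)(y).
$$
The derivations $D_3-D_1$ and $D_3-D_2$ vanish at $h$, so $\varphi(d)=0$ by
Lemma~\ref{far}. Consequently every state $\psi$ satisfies
$$
|\psi(d)|^2\leq Q(\psi)\leq Q(\varphi)
\leq\varepsilon^2\bigl(\|x\|^2+\|y\|^2\bigr).
$$
As $\varepsilon$ is arbitrary, all states vanish at $d$. Hence $d=0$.
\end{proof}

At this point one could finish as in \cite{AK} and \cite{HLL}. The pair
$\{x,x^2\}$ gives $\Delta(x^2)=\Delta(x)x+x\Delta(x)$, and a linear map with
this property on a semi-prime complex algebra is a derivation \cite{Bre}. The
next lemma allows us to do without that theorem. It is a form of the known
fact that the ranges of the operators $y-\lambda\mathbf{1}$, for a normal
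operator $y$, have zero intersection \cite{Put,PV}. We include the standard
subdivision argument.

\begin{lem}\label{range}
Let $b,y\in M$ with $y=y^\ast$. If $b\in M(y-\lambda\mathbf{1})$ for every
real $\lambda$, then $b=0$.
\end{lem}

\begin{proof}
Let $E$ be the spectral measure of $y$, and let $I_0$ be a half-open interval
of finite length $\ell$ containing the spectrum of $y$. The function
$I\mapsto\|bE(I)\|^2=\|bE(I)b^\ast\|$ is subadditive on disjoint intervals. So
repeated bisection gives half-open intervals $I_0\supset I_1\supset\cdots$
such that $I_n$ has length $2^{-n}\ell$ and
$\|bE(I_n)\|^2\geq2^{-n}\|b\|^2$. Let $\lambda$ be the common point of their
closures, and write $b=c(y-\lambda\mathbf{1})$ with $c\in M$. Then
$$
2^{-n}\|b\|^2\leq\|c(y-\lambda\mathbf{1})E(I_n)\|^2\leq4^{-n}\ell^2\|c\|^2
$$
for all $n$, which forces $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
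By Lemma~\ref{lin} the map $\Delta$ is linear. It therefore suffices to show
that
$$
b=\Delta(xy)-\Delta(x)y-x\Delta(y)
$$
vanishes for all $x,y\in M$ with $y=y^\ast$. Given a real $\lambda$, choose a
derivation $D$ agreeing with $\Delta$ at $xy-\lambda x$ and at $y$. By the
linearity of $\Delta$,
\begin{align*}
b&=\Delta(xy-\lambda x)-\Delta(x)(y-\lambda\mathbf{1})-x\Delta(y)\\
 &=D(xy-\lambda x)-\Delta(x)(y-\lambda\mathbf{1})-xD(y)\\
 &=\bigl(D(x)-\Delta(x)\bigr)(y-\lambda\mathbf{1}).
\end{align*}
Lemma~\ref{range} now gives $b=0$.
\end{proof}

\begin{rem}
The same proof recovers the result of \cite{HLL,TX} for $2$-local derivations
of any $C^\ast$-algebra $\mathcal{A}\subseteq B(H)$, unital or not. In
Lemmas~\ref{far} and~\ref{lin} let $S$ be the set of positive functionals on
$\mathcal{A}$ of norm at most one. This set is weak$^\ast$ compact, separates
points, and is invariant under $\ast$-automorphisms. In the last step apply
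Lemma~\ref{range} to $B(H)$.
\end{rem}

\end{document}
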